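\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,top=2cm,bottom=2.54cm,left=1.91cm,right=1.91cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Sharp Conditions on the Constraints for a Well-Posed Optimization of the Nonadditive Entropic Functional $S_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The nonadditive entropy $S_q$, $q>0$, can be maximized over $W$ states while the energy is fixed as an escort mean $\sum_i p_i^re_i/\sum_ip_i^r=U$ with an independent index $r>0$. Dognini and Tsallis recently gave sufficient conditions for the solution to be unique or strictly positive. We find necessary and sufficient ones. For $W\geq3$, the solution is unique for every spectrum and every $U$ if, and only if, either $r$ lies between $1$ and $q$, or $r>\max\{1,q\}$ and
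\[
W\leq 2+\frac{2}{r-1}\biggl(\frac{r-q}{q(r-1)}\biggr)^{\frac{q}{1-q}}.
\]
The same condition characterizes the sufficiency of the first-order equations, and the strict quasiconcavity of $S_q$ as a function of the escort distribution. We also prove that, when they are required for all finite spectra, (i) strict positivity and the Third Law each hold exactly when $r>\min\{1,q\}$ or $q=r=1$; (ii) the Clausius relation defines a temperature at every energy exactly when $r$ lies between $1$ and $q$; and (iii) the entropy is concave in the energy exactly when $r=1$ or $r=q\geq1$. Finally, we determine the largest $W$ for which the closed form proposed for $r=2-q$, $q<1$, is always valid.
\end{abstract}

\section{Introduction}\label{sec1}

Boltzmann-Gibbs (BG) statistical mechanics rests on a variational problem with very good properties. For any finite spectrum, entropy maximization at fixed mean energy selects a single distribution, and this distribution gives positive probability to every state. The maximal entropy is a differentiable and concave function of the energy, and its slope diverges at the ground state. Temperature, positive specific heat and the Third Law all come from these facts.

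Nonextensive statistical mechanics \cite{Tsallis1988} replaces the BG entropy by
\[
S_q(p)=k\,\frac{\sum_{i=1}^Wp_i^q-1}{1-q},\qquad S_1(p)=-k\sum_{i=1}^Wp_i\ln p_i,
\]
with $k>0$, and it often replaces the mean energy by an escort mean \cite{TMP1998}. In this paper, we determine which of the above properties survive. Given $q,r>0$, energies $e_1\leq\ldots\leq e_W$ and $U\in(e_1,e_W)$, the problem is
\begin{equation}\label{problem}
\max\ S_q(p)\quad\text{s.t.}\quad p_i\geq0,\quad\sum_{i=1}^Wp_i=1,\quad\sum_{i=1}^Wp_i^{\,r}E_i=0,
\end{equation}
where $E_i=e_i-U$. The last constraint says that $U$ is the mean energy under the \textit{escort distribution} $P_i=p_i^r/\sum_jp_j^r$. The feasible set is compact and non-empty, so a solution exists. For $r\neq1$, however, this set is generally not convex.

The classical choices are $r=1$ \cite{Tsallis1988} and $r=q$ \cite{TMP1998}. Passing to the escort distribution turns the second into the first, with $q$ replaced by $1/q$ \cite{Raggio1999}; see \cite{Naudts1999} for rigorous results on $r=q$ and \cite{Cesarone2026} for a recent use of this change of variables. Abe \cite{Abe2000} noted that the change may destroy the concavity of $S_q$. Bercher \cite{Bercher2011} and Ghosh and Basu \cite{GhoshBasu} solved escort problems for two-parameter entropies. In those works, the escort index is one of the two parameters, which for $S_q$ again means $r\in\{1,q\}$. For independent indices, Korbel \cite{Korbel2017} reduced the first-order conditions to a trinomial equation and obtained its root as a series and, in several cases, in closed form.

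The closest work is that of Dognini and Tsallis \cite{DT2026}, who study (\ref{problem}) for all $q,r>0$ and write $q'$ for our $r$. Their Theorem 1 gives uniqueness for $r=1$, and strict positivity for $r>1$ and for $r=1\geq q$. Their Theorem 2 gives necessary first-order conditions, together with a formula for the temperature under the assumption that the maximal entropy is differentiable. Their Proposition 5 proves concavity and the Third Law for $r=1$, $q<1$. They also propose a closed form for $r=2-q$.

We replace each of these sufficient conditions by an exact one. Our main result, Theorem \ref{thmUnique}, identifies all triples $(q,r,W)$ for which the solution is always unique. Part of this region is explained by a hidden concave problem. In the remaining part, that problem is not concave, and uniqueness holds up to an explicit number of states and no further.

Section \ref{sec2} states the results on uniqueness and positivity. Section \ref{sec3} describes the optimal distributions, and Section \ref{sec4} deals with temperature and specific heat. Section \ref{sec5} contains the concluding remarks. The proofs are collected in the Appendix.

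\section{Uniqueness and positivity of the solutions}\label{sec2}

We write $q_-=\min\{1,q\}$, $q_+=\max\{1,q\}$ and $\bar e=\sum_ie_i/W$. We also use $\ln_qu=(u^{1-q}-1)/(1-q)$ and its inverse $\exp_q$. Formulas with $1-q$ in a denominator are read as limits when $q=1$.

To each distribution $p$ we associate its \textit{weights}
\[
u_i=N(p)\,p_i,\qquad N(p)=\exp_q\frac{S_q(p)}{k}=\biggl(\sum_{i=1}^Wp_i^q\biggr)^{\frac1{1-q}}.
\]
Let
\[
h(u)=-u^{q-r}\ln_qu=\frac{u^{q-r}-u^{1-r}}{1-q},\qquad u>0,
\]
and let $h(0)$ be its limit at the origin:
\begin{equation}\label{hzero}
h(0)=\begin{cases}+\infty,&\text{if }r>q_-\text{ or }q=r=1,\\ 1/|1-q|,&\text{if }r=q_-\text{ and }q\neq1,\\ 0,&\text{if }r<q_-.\end{cases}
\end{equation}
We call a feasible $p$ \textit{stationary} if there is $\beta\in\mathbb R$ such that
\begin{equation}\label{stationary}
h(u_i)=\beta E_i\ \text{ when }u_i>0,\qquad h(0)\leq\beta E_i\ \text{ when }u_i=0.
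\end{equation}
Every solution is stationary (Lemma \ref{lemStructure}). For $q\neq1$ and strictly positive $p$, the numbers $u_i^{q-1}$ are the variables $\tilde x_i$ of \cite{DT2026}, and (\ref{stationary}) is the first-order condition of their Theorem 2, with the same $\beta$.

For $r>q_+$, define
\begin{equation}\label{Lambda}
\Lambda=\frac1{r-1}\biggl(\frac{r-q}{q(r-1)}\biggr)^{\frac q{1-q}},\qquad\text{so that}\quad\Lambda=\frac{e^{r/(r-1)}}{r-1}\ \text{ for }q=1.
\end{equation}

\begin{theorem}\label{thmUnique}
Let $q,r>0$ and $W\geq3$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every spectrum with $W$ states and every $U\in(e_1,e_W)$, (\ref{problem}) has a unique solution.
\item[(b)] For every such spectrum and every such $U$, each stationary point solves (\ref{problem}).
\item[(c)] $S_q$ is a strictly quasiconcave function of the escort distribution $P$ on the $W$-state simplex.
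\item[(d)] Either $q_-\leq r\leq q_+$, or $r>q_+$ and $W\leq2+2\Lambda$.
\end{enumerate}
\end{theorem}

For $W=2$, there is only one feasible point, so Theorem \ref{thmUnique} settles all cases. Uniqueness holds for all $W$ exactly in the \textit{band} $q_-\leq r\leq q_+$, whose edges are the two classical constraints. Below the band, three states already suffice to break it. Above the band, the admissible number of states is finite, and it diverges as $r\downarrow q_+$. For instance, the BG entropy with $r=2$ has $2+2\Lambda=2+2e^2\approx16.8$. Its maximizer is therefore always unique with $16$ states, but not with $17$.

Statement (b) is the converse of Theorem 2 of \cite{DT2026}. Statement (c) shows that, under (d), uniqueness persists for any compatible family of escort constraints of index $r$, since these are linear in $P$.

We now turn to positivity and to the low-energy limit. Following \cite{DT2026}, we assign to each solution $p$ the inverse temperature
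\begin{equation}\label{temperature}
\frac1T=\frac{kq}{r}\,\beta\,N(p)^{-q}\sum_{i=1}^Wu_i^r.
\end{equation}
Section \ref{sec4} shows when this equals $\partial S_q/\partial U$. Let $g$ be the number of states with energy $e_1$. We write $A\asymp B$ if $A/B$ stays between two positive constants.

\begin{theorem}\label{thmPositive}
Fix $q,r>0$ and a spectrum. As $\varepsilon=U-e_1\downarrow0$, the solutions of (\ref{problem}) satisfy $S_q\to k\ln_qg$ and
\begin{equation}\label{lowT}
\frac1T\asymp\begin{cases}\varepsilon^{\,q_-/r-1},&\text{if }q\neq1,\\ \varepsilon^{\,1/r-1}\ln(1/\varepsilon),&\text{if }q=1.\end{cases}
\end{equation}
If $r>q_-$ or $q=r=1$, then all solutions are strictly positive for all $U\in(e_1,e_W)$, and $T\to0^+$ as $\varepsilon\downarrow0$. In every other case, $T$ stays bounded away from zero as $\varepsilon\downarrow0$, and, for small $\varepsilon$, a solution occupies only one energy level above $e_1$.
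\end{theorem}

As in \cite{DT2026}, we understand the Third Law as the joint limit $T\to0^+$, $S_q\to k\ln_qg$ at the bottom of the spectrum (see \cite{BagciOikonomou2016} for an earlier discussion). For any spectrum with at least three distinct levels, Theorem \ref{thmPositive} shows that this law is equivalent to strict positivity at all energies. Together, the two theorems show that the solution is both unique and strictly positive for all finite spectra if, and only if,
\[
q_-<r\leq q_+\qquad\text{or}\qquad q=r=1.
\]

\section{What do the optimal distributions look like?}\label{sec3}

Solving (\ref{stationary}) requires inverting $h$. We have
\begin{equation}\label{hprime}
h'(u)=u^{q-r-1}\bigl[(r-1)\ln_qu-1\bigr].
\end{equation}
The bracket equals $-1$ at $u=1$, and it has a zero exactly when $r\neq1$ and $1/(r-1)$ lies in the range of $\ln_q$. This happens exactly outside the band. The zero is then simple and equal to
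\[
u_*=\exp_q\frac1{r-1},
\]
with $u_*>1$ for $r>q_+$ and $u_*<1$ for $r<q_-$. Hence $h$ is strictly decreasing on
\[
I=\begin{cases}(0,\infty),&\text{if }q_-\leq r\leq q_+,\\ (0,u_*],&\text{if }r>q_+,\\ [u_*,\infty),&\text{if }r<q_-,\end{cases}
\]
and $h'>0$ on $(0,\infty)\setminus I$. Let $\omega$ be the inverse of $h$ on $I$. It is the branch with $\omega(0)=1$ that is expanded in \cite{Korbel2017}. In the band, we also set $\omega(z)=0$ for $z\geq h(0)$. The natural candidate for the solution is
\begin{equation}\label{formula}
p_i=\frac{\omega(\beta E_i)}{\sum_j\omega(\beta E_j)},\qquad\text{with}\quad\sum_{i=1}^WE_i\,\omega(\beta E_i)^r=0.
\end{equation}

\begin{proposition}\label{propBranch}
(i) In the band, the equation in (\ref{formula}) has exactly one root $\beta$, and it yields the solution of (\ref{problem}).

(ii) For $r>q_+$, every solution has $u_i=\omega(\beta E_i)$ for all states, with at most one exception. The exception has $u_i>u_*$. It is a state of lowest energy if $U<\bar e$, and of highest energy if $U>\bar e$.

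(iii) For $r>q_+$, all solutions have the form (\ref{formula}), for every spectrum with $W$ states and every $U$, if, and only if, $W\leq1+\Lambda$.
\end{proposition}

The exceptional state in (ii) plays the role of a condensate; compare the condensation driven by constraints in \cite{SEM2014}. For $1+\Lambda<W\leq2+2\Lambda$, a condensate may appear, but the solution remains unique.

\subsection{The band $q_-\leq r\leq q_+$}

On the edges of the band, we recover the known $q$-exponentials: $\omega(z)=\exp_{2-q}(-z)$ for $r=1$, and $\omega(z)=\exp_q(-z)$ for $r=q$. At its center, $r=(1+q)/2$, we have $h(u)=(u^{-\kappa}-u^\kappa)/(2\kappa)$ with $\kappa=(1-q)/2$, so that
\[
\omega(z)=\bigl(\sqrt{1+\kappa^2z^2}-\kappa z\bigr)^{1/\kappa}.
\]
This is the root found in \cite{Korbel2017} for the parameter value $\alpha=1/2$, and it is the $\kappa$-exponential of Kaniadakis \cite{Kaniadakis2001} evaluated at $-z$. Proposition \ref{propBranch} shows that it gives the unique global maximizer of $S_q$ for every spectrum.

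\subsection{The case $r=2-q$}

For $q\neq1$, this case never lies in the band. If $1<q<2$, then $r<q_-$. Uniqueness then fails with three states, and the Third Law fails for every spectrum. If $0<q<1$, then $r>q_+$ and
\[
\Lambda=\frac{(2/q)^{q/(1-q)}}{1-q}.
\]
Here (\ref{stationary}) gives $u_i^{q-1}=\frac12\bigl(1\pm\sqrt{1+4(1-q)\beta E_i}\bigr)$, and $\omega$ corresponds to the plus sign. Subsection 3.3 of \cite{DT2026} takes this sign for all states, while noting that other solutions may exist. By Proposition \ref{propBranch}, that choice is always correct exactly when $W\leq1+\Lambda$, and the minus sign is never needed for more than one state. For $q=1/2$, we have $\Lambda=8$. The all-plus formula is then always valid up to $W=9$, and the solution is always unique up to $W=18$.

\begin{example}
Let $q=1/2$, $r=3/2$, $e_1=0$, $e_2=\ldots=e_{25}=1$ and $U=1/10$. By Proposition \ref{propBranch}(ii), the excited states have equal probabilities, so the constraints force $p=(3/5,1/60,\ldots,1/60)$. The weights are $u=(9,1/4,\ldots,1/4)$, and $\beta=40/9$. Thus $u_1^{q-1}=1/3$, which is the root with the minus sign.
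\end{example}

\section{Which constraints give a consistent thermodynamics?}\label{sec4}

Let $\mathcal S(U)$, $U\in(e_1,e_W)$, be the maximal value in (\ref{problem}). The Clausius relation $1/T=\mathcal S'(U)$ requires $\mathcal S$ to be differentiable. The next theorem shows when the differentiability assumed in \cite{DT2026} is guaranteed.

\begin{theorem}\label{thmClausius}
(i) Under condition (d) of Theorem \ref{thmUnique}, $\mathcal S$ is continuously differentiable and $\mathcal S'(U)=1/T$, with $T$ given by (\ref{temperature}).

(ii) Suppose that $r>q_+$ and $W\geq3+3\Lambda$, or that $r<q_-$ and $W\geq4$. Then there are a two-level spectrum with $W$ states and an energy $U_c$ at which two solutions have different temperatures and $\mathcal S$ is not differentiable.

In particular, $\mathcal S$ is differentiable for all finite spectra if, and only if, $q_-\leq r\leq q_+$.
\end{theorem}

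The two solutions in (ii) are not permutations of each other. Thus, outside the band, the loss of uniqueness can affect macroscopic quantities, since the energy may not determine the temperature.

Even in the band, the specific heat $\partial U/\partial T$ need not be positive. Its positivity requires $1/T$ to decrease with $U$, which is to say that $\mathcal S$ is concave.

\begin{theorem}\label{thmConcave}
The function $\mathcal S$ is concave for all finite spectra if, and only if, $r=1$ or $r=q\geq1$. In these cases, it is strictly concave.
\end{theorem}

By Theorems \ref{thmPositive} and \ref{thmConcave}, concavity and the Third Law hold together for all finite spectra exactly on the two half-lines
\begin{equation}\label{halflines}
r=1,\ q\leq1,\qquad\text{and}\qquad r=q\geq1.
\end{equation}
In \cite{DT2026}, the constraints $r=1$ and $r=q$ are singled out by asking the solution to be a $q$-exponential. Here they are singled out by thermodynamic requirements, with no assumption on the form of the solution. On both half-lines, the optimal distribution turns out to be a $q$-exponential whose index ($2-q$ or $q$) is at least $1$.

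\section{Concluding remarks}\label{sec5}

The table lists the exact conditions under which each property holds for all finite spectra.
\begin{center}
\begin{tabular}{ll}
\hline
Property & Necessary and sufficient condition\\
\hline
Unique solution & $q_-\leq r\leq q_+$\\
Sufficient first-order conditions & $q_-\leq r\leq q_+$\\
Differentiable $\mathcal S$ & $q_-\leq r\leq q_+$\\
Strictly positive solutions & $r>q_-$, or $q=r=1$\\
Third Law & $r>q_-$, or $q=r=1$\\
Concave $\mathcal S$ & $r=1$, or $r=q\geq1$\\
\hline
\end{tabular}
\end{center}
All six properties hold precisely on the half-lines (\ref{halflines}). For the first two, Theorem \ref{thmUnique} also gives the exact answer for each fixed $W$. We have not determined the smallest $W$ at which differentiability or concavity can fail. For differentiability, Theorem \ref{thmClausius} leaves open the range $2+2\Lambda<W<3+3\Lambda$ above the band, and $W=3$ below it.

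\section*{Appendix}

We first rewrite (\ref{problem}) as a separable problem with one linear constraint. Let
\[
\ell(u)=u^q\ln_qu=\frac{u-u^q}{1-q}=-u^rh(u),\qquad\ell(0)=0.
\]
Then
\begin{equation}\label{ellprime}
u\ell'(u)=\ell(u)+u^q=u+q\ell(u),\qquad\ell''(u)=qu^{q-2}>0.
\end{equation}
The function $\ell$ is negative on $(0,1)$ and increases from $0$ to $+\infty$ on $[1,\infty)$. Its minimum is attained at $u_\circ=\exp_q(-1)=q^{1/(1-q)}$ and equals $-m$, where $m=u_\circ^q$. For $r>q_+$, set $\ell_*=\ell(u_*)=u_*^q/(r-1)$. Since $u_*^{1-q}=(r-q)/(r-1)$, definition (\ref{Lambda}) reads
\[
\Lambda=\ell_*/m.
\]
Next, let $\phi(u)=u-\ell(u)$, $f(y)=\phi(y^{1/r})$ and $F(y)=\sum_if(y_i)$. By (\ref{ellprime}),
\begin{equation}\label{fprime}
u\phi'(u)=-q\ell(u),\qquad f'(y)=\frac qr\,h(y^{1/r}).
\end{equation}
Since $h(u)$ has the sign of $1-u$, the function $f$ strictly increases on $[0,1]$ and strictly decreases on $[1,\infty)$. Throughout, $y_i=u_i^r$, $Y=\sum_iy_i$, $E\cdot y=\sum_iE_iy_i$ and $\mathbf 1=(1,\ldots,1)$.

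\begin{lemma}\label{lemSeparable}
(i) A nonzero $u\in\mathbb R^W_+$ is the weight vector of a distribution if, and only if, $\sum_i\ell(u_i)=0$.

(ii) The map $p\mapsto y$ is a bijection from the solutions of (\ref{problem}) onto the maximizers of $F$ over $\{y\in\mathbb R_+^W\mid E\cdot y=0\}$, and the maximum of $F$ is $\mathcal N(U)=\exp_q(\mathcal S(U)/k)$.

(iii) A nonzero $u\in\mathbb R^W_+$ that satisfies (\ref{stationary}) and $E\cdot y=0$ is the weight vector of a stationary point.

(iv) Every strictly positive weight vector $u\neq\mathbf 1$ is stationary, with $\beta=1$, for the spectrum $\{h(u_i)\}$ and $U=0$.

(v) At a strictly positive stationary point, $\beta$ has the sign of $\bar e-U$.
\end{lemma}

\begin{proof}
For a distribution $p$ and $t>0$,
\[
\sum_i\ell(tp_i)=t^q\bigl(\ln_qt-\ln_qN(p)\bigr),
\]
which has the sign of $t-N(p)$. This proves (i). By (\ref{fprime}), it also shows that $t\mapsto\sum_i\phi(tp_i)$ has its only maximum at $t=N(p)$, with value $N(p)$ (this is a form of Young's inequality). The constraint is invariant under scaling, $F(0)=0$, and $N$ is an increasing function of $S_q$, so (ii) follows.

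In (iii), we have $\sum_i\ell(u_i)=-\beta E\cdot y=0$, and (i) applies. In (iv), we have $E\cdot y=-\sum_i\ell(u_i)=0$, and the numbers $h(u_i)$ take both signs. Finally, if $\beta>0$, then $y_i-1$ has the sign of $-E_i$, so that $\sum_iE_i>E\cdot y=0$. The case $\beta<0$ is symmetric, and $\beta=0$ gives $y=\mathbf 1$ and $\sum_iE_i=0$.
\end{proof}

Changing $(e,U)$ into $(-e,-U)$ does not change the solutions, so it suffices to describe them for $U\leq\bar e$. The argument for part (iv) below is a familiar one in the theory of symmetric inequalities; see \cite{Cirtoaje2007} for related results.

\begin{lemma}\label{lemStructure}
Let $U\leq\bar e$, and let $u$ be the weight vector of a solution.

(i) Every $\hat y\in\mathbb R_+^W$ with $E\cdot\hat y<0$ has $F(\hat y)<\mathcal N(U)$. Hence every distribution with escort energy below $U$ has entropy below $\mathcal S(U)$.

(ii) If $e_i<e_j$, then $u_i\geq u_j$. All states of energy $e_1$ are occupied.

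(iii) The solution is stationary, with $\beta\geq0$.

(iv) At most one positive weight lies outside $I$.
\end{lemma}

\begin{proof}
(i) Since $E\cdot\mathbf 1\geq0$, the segment from $\hat y$ to $\mathbf 1$ meets the hyperplane $E\cdot y=0$ at a point other than $\hat y$. The function $F$ strictly increases along this segment.

(ii) If $u_i<u_j$, exchanging the two weights preserves $F$ and makes $E\cdot y$ negative, which contradicts (i). Since $E_1<0$, some state above $e_1$ is occupied, and the second claim follows.

(iii) Let $\beta=h(u_1)/E_1$. For $i\geq2$, adding $\delta$ to $y_i$ and $-\delta E_i/E_1$ to $y_1$ preserves the constraint. Small $\delta$ of either sign is allowed if $y_i>0$, and small $\delta>0$ is allowed if $y_i=0$. By (\ref{fprime}), optimality gives (\ref{stationary}). By (i), increasing $y_1$ alone lowers $F$, so $h(u_1)\leq0$ and $\beta\geq0$.

(iv) Suppose that $u_i,u_j>0$ lie outside $I$. Then $f''>0$ near $y_i$ and $y_j$. Choose $(v_i,v_j)\neq0$ with $E_iv_i+E_jv_j=0$. Near $y$, the function $F$ is strictly convex in this feasible direction, so $y$ is not a maximizer.
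\end{proof}

The next lemma compares two weights on opposite sides of $u_*$. For $r>q_+$, we write $x_*=\ln_qu_*=1/(r-1)$. By (\ref{hprime}),
\begin{equation}\label{logder}
\frac{uh'(u)}{h(u)}=\frac{x_*-\ln_qu}{x_*\ln_qu},\qquad u\neq1.
\end{equation}

\begin{lemma}\label{lemPair}
Let $r>q_+$, $s>1$ and $t>u_*$, with $\ell(s)+\ell(t)\leq2\ell_*$. Then
\[
x_*-\ln_qs\geq\ln_qt-x_*>0\qquad\text{and}\qquad|h(s)|<|h(t)|.
\]
\end{lemma}

\begin{proof}
On $u>1$, use $\lambda=\ell(u)>0$ as the variable, and let $X(\lambda)=\ln_qu$. Both $\ell^{-1}$ and $\ln_q$ are increasing and concave, hence so is $X$. Therefore,
\begin{equation}\label{concaveX}
x_*-X(\ell_*-\delta)\geq X(\ell_*+\delta)-x_*>0,\qquad0<\delta<\ell_*.
\end{equation}
Write $\ell(t)=\ell_*+\delta_0$, so that $0<\ell(s)\leq\ell_*-\delta_0$. The first claim follows from (\ref{concaveX}) with $\delta=\delta_0$.

By (\ref{ellprime}), $u\ell'(u)=\lambda(1+X)/X$. Together with (\ref{logder}), this gives
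\[
\frac{d\ln|h|}{d\lambda}=w(\lambda)\bigl(x_*-X(\lambda)\bigr),\qquad w(\lambda)=\frac1{x_*\lambda(1+X(\lambda))}.
\]
The function $w$ is positive and strictly decreasing. Using (\ref{concaveX}) again,
\begin{align*}
\ln\frac{h(u_*)}{h(s)}&\geq\int_0^{\delta_0}w(\ell_*-\delta)\bigl(x_*-X(\ell_*-\delta)\bigr)\,d\delta\\
&>\int_0^{\delta_0}w(\ell_*+\delta)\bigl(X(\ell_*+\delta)-x_*\bigr)\,d\delta=\ln\frac{h(u_*)}{h(t)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUnique}]
We first show that, under (d), there is at most one stationary point. Since solutions exist and are stationary, this gives (a) and (b).

\textit{The band.} Here $h'<0$, so $f$ is strictly concave. If $y$ comes from a stationary point, then (\ref{stationary}) and (\ref{fprime}) give
\[
f(\hat y_i)\leq f(y_i)+\frac qr\beta E_i(\hat y_i-y_i)
\]
for all $\hat y_i\geq0$, with equality only for $\hat y_i=y_i$. Summing over $i$ shows that $y$ is the only maximizer of $F$ on $E\cdot y=0$.

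\textit{Above the band.} Let $r>q_+$ and $W\leq2+2\Lambda$. By (\ref{hzero}), all stationary points are strictly positive. If $U=\bar e$, then Lemma \ref{lemSeparable}(v) gives $\beta=0$ and $u=\mathbf 1$. By symmetry, we may thus assume that $U<\bar e$, so that every stationary point has $\beta>0$ and $u_1>1$. The bound on $W$ enters only through the following fact. If $\sum_i\ell(u_i)\leq0$ and at least two of the $u_i$ exceed $1$, then
\begin{equation}\label{budget}
\sum_{i:\,u_i>1}\ell(u_i)\leq(W-2)m\leq2\ell_*.
\end{equation}

\textit{Step 1: reduction to one variable.} Suppose that a stationary point has $u_j>u_*$ for some $j\geq2$. By (\ref{budget}) and Lemma \ref{lemPair}, $|h(u_1)|<|h(u_j)|$. Both values of $h$ are negative, so $E_j<E_1$, which is false. Hence $u_j\in I$ for all $j\geq2$. For $t>1$, define
\[
\beta(t)=\frac{h(t)}{E_1}>0,\qquad u_1(t)=t,\qquad u_j(t)=\omega(\beta(t)E_j)\ \ (j\geq2),\qquad G(t)=\sum_{i=1}^WE_iu_i(t)^r.
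\]
These functions are well defined and continuous, because $\beta(t)E_j\geq h(t)\geq h(u_*)$ and $h(I)=[h(u_*),\infty)$. Every stationary point has weights $u(t)$, with $t=u_1$ and $G(t)=0$. It remains to show that $G$ has at most one zero.

On $(1,u_*]$, the function $\beta(t)$ is increasing. Thus every term of $G$ is nonincreasing and the first is strictly decreasing. So $G$ is strictly decreasing on $(1,u_*]$.

\textit{Step 2: a differential identity.} For $t>u_*$, we have $\beta'(t)<0$ and $u_j(t)<u_*$ for $j\geq2$, so all these functions are smooth. Write $x_i=\ln_qu_i(t)$ and $\ell_i=\ell(u_i(t))=-\beta E_iu_i^r$, so that $\sum_i\ell_i=-\beta G$. Differentiating $h(u_i)=\beta E_i$ and using (\ref{logder}), we obtain
\[
\frac{u_i'}{u_i}=\frac{\beta'}\beta\,\frac{x_*x_i}{x_*-x_i},
\]
which also holds when $E_i=0$. Therefore,
\[
\beta G'=-r\sum_i\ell_i\frac{u_i'}{u_i}=rx_*\frac{\beta'}\beta\sum_i\frac{\ell_ix_i}{x_i-x_*}=rx_*\frac{\beta'}\beta\,(-\beta G+x_*Q),\qquad Q=\sum_{i=1}^W\frac{\ell_i}{x_i-x_*}.
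\]
In terms of $H=\beta^{rx_*}G$, this reads
\begin{equation}\label{Hprime}
H'=rx_*^2\,\beta^{rx_*-2}\,\beta'\,Q.
\end{equation}

\textit{Step 3: if $t>u_*$ and $G(t)\geq0$, then $Q>0$.} The first term of $Q$ is positive, and the terms with $u_i\leq1$ are nonnegative. Let $J=\{j\geq2\mid u_j>1\}$. If $J$ is empty, there is nothing to prove. Otherwise, (\ref{budget}) applies, since $\sum_i\ell_i=-\beta G\leq0$. It gives $\sum_{j\in J}\ell_j\leq2\ell_*-\ell_1<\ell_1$. By Lemma \ref{lemPair}, it also gives $x_*-x_j\geq x_1-x_*$ for each $j\in J$. Hence
\[
Q\geq\frac{\ell_1}{x_1-x_*}-\sum_{j\in J}\frac{\ell_j}{x_*-x_j}\geq\frac{\ell_1-\sum_{j\in J}\ell_j}{x_1-x_*}>0.
\]

\textit{Step 4: if $G(t_1)=0$, then $G>0$ on $(1,t_1)$.} For $t_1\leq u_*$, this follows from Step 1. Let $t_1>u_*$. By (\ref{Hprime}) and Step 3, $H'(t)<0$ whenever $t>u_*$ and $H(t)\geq0$. In particular, $H>0$ immediately to the left of $t_1$. Let $t_0\geq u_*$ be the smallest number such that $H>0$ on $(t_0,t_1)$. Then $H$ is strictly decreasing on $[t_0,t_1]$, so $H(t_0)>0$, and minimality forces $t_0=u_*$. Thus $G>0$ on $[u_*,t_1)$ and, by Step 1, on $(1,t_1)$. Consequently, $G$ has at most one zero.

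\textit{If (d) fails, then (a) and (b) fail.} For $r>q_+$ and $W>2+2\Lambda$, take $u=(t,t,u_\circ,\ldots,u_\circ)$, where $t>1$ solves $2\ell(t)=(W-2)m$. Then $t>u_*$. For $r<q_-$, take $u=(t,s,\ldots,s)$, where $0<s<u_*$ and $t>1$ solves $\ell(t)=-(W-1)\ell(s)$. In both cases, Lemma \ref{lemSeparable} shows that $u$ is stationary for the two-level spectrum $\{h(u_i)\}$, with $U=0<\bar e$. At least two weights lie outside $I$, so $u$ is not a solution, by Lemma \ref{lemStructure}(iv). Hence (b) fails.

A two-level spectrum has only one feasible distribution that is constant on each level, and here it is the one just excluded. Every solution is therefore changed by some permutation within a level. The permuted distribution is also a solution, so (a) fails.

\textit{(d) implies (c).} Let $P$ lie strictly between two distinct escort distributions $P'$ and $P''$. We must show that the entropy at $P$ exceeds the entropy at $P'$ or at $P''$. The supports of $P'$ and $P''$ are contained in that of $P$, and (d) is preserved when $W$ decreases. We may thus assume that $P$ is strictly positive.

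If $P$ is uniform, it is the only global maximizer of $S_q$. Otherwise, by Lemma \ref{lemSeparable}(iv) and (v), it is stationary for $E_i=h(u_i)$, with $U<\bar e$. It is then the unique solution for this spectrum, by the first part of the proof (or trivially, if only two states remain). By Lemma \ref{lemStructure}(i), it is the unique maximizer of $S_q$ in the half-space $\sum_iE_iP_i\leq0$. Since $P$ lies on the boundary of this half-space, one of $P'$ and $P''$ belongs to the half-space and has smaller entropy.

Finally, (c) implies (a), because the feasible escort distributions form a convex set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPositive}]
If $r>q_-$ or $q=r=1$, then $h(0)=+\infty$, and (\ref{stationary}) excludes zero weights.

Now let $\varepsilon\downarrow0$. The uniform distribution on the $g$ ground states has escort energy below $U$, so $\mathcal N(U)\geq g$ by Lemma \ref{lemStructure}(i). The constraint gives $\sum_{e_i>e_1}P_i\asymp\varepsilon$. Hence every limit point of solutions is supported on the ground states and has $N\geq g$, so it is uniform on them. It follows that $S_q\to k\ln_qg$, that the ground weights tend to $1$, that the other weights tend to $0$, and that $Y\to g$.

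Let $s=u_j$ be the largest weight above the ground level. Then $s^r\asymp\varepsilon$ and $E_j\asymp1$, so that $1/T\asymp\beta\asymp h(s)$. We have $h(s)\asymp s^{q_--r}$ for $q\neq1$, and $h(s)=s^{1-r}\ln(1/s)$ for $q=1$. This proves (\ref{lowT}) and the claims about $T$.

It remains to count the occupied levels. If $r<q_-$, all excited weights eventually lie below $u_*$, and Lemma \ref{lemStructure}(iv) allows only one of them to be positive. If $r=q_-$ and $q\neq1$, suppose that two excited states $i,j$ are occupied along a sequence $\varepsilon\downarrow0$. Then $E_i/E_j=h(u_i)/h(u_j)\to1$, because $0<h(0)<\infty$. Hence $e_i=e_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBranch}]
(i) In the band, (\ref{stationary}) says that $u_i=\omega(\beta E_i)$ for all $i$, so the solution has the form (\ref{formula}). Conversely, by Lemma \ref{lemSeparable}(iii), any root $\beta$ produces a stationary point with weights $\omega(\beta E_i)$, and this point is the unique solution. The solution determines $\beta$, because it occupies a state with $E_i\neq0$, by Lemma \ref{lemStructure}(ii).

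(ii) Solutions are strictly positive, and at most one weight exceeds $u_*$, by Lemma \ref{lemStructure}(iv). Such a weight is larger than all the others, so Lemma \ref{lemStructure}(ii) and its mirror image locate it.

(iii) Every weight satisfies $\ell(u_i)\leq(W-1)m$. If $W\leq1+\Lambda$, this gives $\ell(u_i)\leq\ell_*$ and $u_i\leq u_*$. If $W>1+\Lambda$, take $u=(t,u_\circ,\ldots,u_\circ)$ with $\ell(t)=(W-1)m$, so that $t>u_*$, and use the spectrum $\{h(u_i)\}$ with $U=0<\bar e$. By (ii), every solution is constant on the upper level. The constraints then force it to have weights $u$. On the other hand, by Lemma \ref{lemSeparable}(iii), a distribution of the form (\ref{formula}) has all its weights in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmClausius}]
Let $y$ correspond to a solution at $U$, and let $j$ be an occupied state with $E_j\neq0$. For $U'$ near $U$, adding $\delta=(U'-U)Y/(e_j-U')$ to $y_j$ produces a vector that is feasible at $U'$. Hence
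\begin{equation}\label{support}
\mathcal N(U')\geq\mathcal N(U)+f(y_j+\delta)-f(y_j).
\end{equation}
The right side is smooth in $U'$ and equals $\mathcal N(U)$ at $U'=U$. By (\ref{stationary}) and (\ref{fprime}), its derivative there is $c=(q/r)\beta Y$. Notice that $k\mathcal N^{-q}c=1/T$. Therefore:
\begin{quote}
$(\ast)$ Each solution at $U$ provides a smooth local lower bound for $\mathcal S$ that touches $\mathcal S$ at $U$ with slope $1/T$.
\end{quote}
In particular, $\mathcal S$ is lower semicontinuous. It is upper semicontinuous by compactness. So $\mathcal S$ is continuous, and any limit of solutions at energies $U_n\to U$ is a solution at $U$.

(i) Under (d), the solution is unique and therefore continuous in $U$. So is $c$, since $\beta=h(u_j)/E_j$ locally. Inequality (\ref{support}) gives $\mathcal N(U')-\mathcal N(U)\geq c\,(U'-U)+o(|U'-U|)$. Exchange $U$ and $U'$, keeping the same $j$. The Mean Value Theorem and the continuity of the solution then give the reverse inequality. Thus $\mathcal N'=c$ and $\mathcal S'=1/T$.

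(ii) Take energies $0$ and $1$, and let $n=W-3$. One level, the \textit{triplet}, has three states, and the other has $n$. The triplet is the lower level if $r>q_+$, and the upper level if $r<q_-$. For each $U\leq\bar e$, exactly one feasible point is constant on each level. We call it \textit{symmetric}, and we write $t$ and $s$ for its lower and upper weights. For any solution, summing $\ell(u_i)=-\beta E_iy_i$ over a level gives
\begin{equation}\label{levels}
U(1-U)\,\beta Y=\sum_{e_i=0}\ell(u_i)=-\sum_{e_i=1}\ell(u_i).
\end{equation}

\textit{Symmetric solutions.} Their triplet weight lies in the interior of $I$. Indeed, it lies in $I$ by Lemma \ref{lemStructure}(iv). Suppose that it equals $u_*$, and let $y_*=u_*^r$. Since $u_*$ is a simple zero of $h'$, we have $f''(y_*)=0\neq f'''(y_*)$. Adding $\delta(2,-1,-1)$ to the triplet coordinates of $y$ then changes $F$ by $f'''(y_*)\delta^3+O(\delta^4)$, which contradicts optimality.

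\textit{Nonsymmetric solutions.} Every solution is constant on the level with $n$ states. To see this, recall that $\beta\geq0$. If $r>q_+$, then $h(u)=\beta(1-U)\geq0$ has a single root. If $r<q_-$, then the lower states are occupied and $h(u)=-\beta U\leq0$ has a single positive root. A nonsymmetric solution thus has unequal triplet weights. Since $h$ is injective on $I$, one of them (possibly zero) lies outside $I$. Consequently, nonsymmetric solutions cannot converge to a symmetric one.

\textit{Coexistence.} If $r>q_+$, let $s$ run over $[u_\circ,1]$ and define $t\geq1$ by $3\ell(t)=-n\ell(s)$. Then $t$ decreases with $s$, and $U/(1-U)=ns^r/(3t^r)$ increases. This parametrizes the symmetric points on an interval $[U_0,\bar e]$. All of them have $s\geq u_\circ$, and the one at $U_0$ has $t\geq u_*$, because $n\geq3\Lambda$. If $r<q_-$, let $U_0<\bar e$ be the energy of the symmetric point with $s=u_*$ and $n\ell(t)=-3\ell(u_*)$.

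In both cases, the symmetric point is not a solution at $U_0$, and it is the only solution at $\bar e$. Consider the set of $U\in[U_0,\bar e]$ with a symmetric solution and the set with a nonsymmetric one. Both are closed and non-empty, and together they cover the interval. They therefore share a point $U_c<\bar e$. Let $u$ be the symmetric solution at $U_c$ and $\hat u$ a nonsymmetric one. We show that $\hat\beta\hat Y\neq\beta Y$.

\textit{Case $r>q_+$.} Suppose that $\hat\beta\geq\beta$. The upper weight then satisfies $\hat s\leq s$. Each lower weight satisfies $h(\hat u_i)\leq h(t)$, hence $\hat u_i\geq t$, and one of these inequalities is strict. This gives $E\cdot\hat y<E\cdot y=0$, a contradiction. So $\hat\beta<\beta$ and $\hat s>s\geq u_\circ$. Then $\ell(\hat s)>\ell(s)$, and (\ref{levels}) gives $\hat\beta\hat Y<\beta Y$.

\textit{Case $r<q_-$.} Suppose that $\hat\beta\hat Y=\beta Y$. The lower weights $t,\hat t\geq1$ then coincide, by (\ref{levels}), and so $\hat\beta=\beta$. Each upper weight $\hat u_i$ is zero or satisfies $h(\hat u_i)=h(s)$. Hence $\hat u_i\leq s$, and one of these inequalities is strict. Again $E\cdot\hat y<0$, a contradiction.

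The two solutions have the same $N$, so their temperatures differ. By $(\ast)$, $\mathcal S$ is not differentiable at $U_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConcave}]
Let $a=1/r$ and $b=q/r$. In terms of the escort distribution,
\begin{equation}\label{escortform}
\sum_ip_i^q=\frac{\sum_iP_i^b}{\bigl(\sum_iP_i^a\bigr)^q}.
\end{equation}
If $r=1$, then $S_q$ is strictly concave in $P=p$. If $r=q>1$, then (\ref{escortform}) equals $(\sum_iP_i^{1/q})^{-q}$. This is a strictly decreasing convex function of a strictly concave one, so $S_q$ is again strictly concave in $P$. The constraint is linear in $(P,U)$, and hence $\mathcal S$ is strictly concave in both cases.

Outside the band, take the spectrum of Theorem \ref{thmClausius}(ii). A concave function cannot be touched from below at $U_c$ by two smooth functions with different slopes. By $(\ast)$, $\mathcal S$ is not concave.

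Two parts of the band remain. In both, the solution is unique, and therefore constant on each energy level.

\textit{Case $q\leq r<1$.} Here $b\leq1<a$. Take one state of energy $0$ and $n$ states of energy $1$. If $\mathcal S$ is concave, then so is
\[
n^{b-1}\sum_ip_i^q=\frac{n^{b-1}(1-U)^b+U^b}{\bigl((1-U)^a+n^{1-a}U^a\bigr)^q}.
\]
As $n\to\infty$, this converges on $(0,1)$ to $(U/(1-U))^b$ if $b<1$, and to $1/(1-U)$ if $b=1$. The limit is not bounded above, so it is not concave. Hence $\mathcal S$ is not concave for large $n$.

\textit{Case $1<r<q$.} Here $a<1<b$. Take energies $0,1,2$ with degeneracies $1,n,n^2$, and let $\pi_0,\pi_1,\pi_2$ be the total escort probabilities of the levels. By (\ref{escortform}), the minimum of $n^{2q(1-a)}\sum_ip_i^q$ at energy $U$ is
\[
M_n(U)=\min_{\pi_1+2\pi_2=U}\frac{\pi_0^b+n^{1-b}\pi_1^b+n^{2(1-b)}\pi_2^b}{\bigl(n^{2(a-1)}\pi_0^a+n^{a-1}\pi_1^a+\pi_2^a\bigr)^q}.
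\]
If $\mathcal S$ is concave, then $M_n$ is convex. Fix $0<\delta<3^{-b}/4$. Testing with $\pi=(3/4,0,1/4)$ and $\pi=(0,1-\delta,\delta)$ gives
\[
\limsup_{n\to\infty}M_n(1/2)\leq3^b,\qquad\lim_{n\to\infty}M_n(1+\delta)=0.
\]
At $U=1-\delta$, every feasible $\pi$ has $\pi_0=\pi_2+\delta$. Since $qa=b$,
\[
M_n(1-\delta)\geq\min_{\pi_0\geq\delta}\frac{\pi_0^b}{(\pi_0^a+2n^{a-1})^q}=(1+2n^{a-1}\delta^{-a})^{-q}\longrightarrow1.
\]
Now $1-\delta=\theta/2+(1-\theta)(1+\delta)$, with $\theta=4\delta/(1+2\delta)<4\delta$. Convexity of $M_n$ for infinitely many $n$ would give $1\leq4\delta\,3^b$, which is false. Hence $\mathcal S$ is not concave for large $n$.
\end{proof}

\end{document}
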